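\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{theorem}

\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{How far from cosy is the spider walk?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant in the Schramm--Tsirelson theorem on non-cosiness of
the spider walk is shown to be $1/6$. The obstruction sets in at noise
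of order $1/\log^2 n$, with an explicit crossover. We also construct a
cosy sequence that is not tree stable.
\end{abstract}

\section*{Introduction}

The spider walk lives on three rays joined by a one-way triangle, and
takes one of two opposite unit steps at each node. Run two copies $Z'$,
$Z''$ for $n$ steps and try to keep them together, under one rule: given
the past, both choices are fair, and their correlation is at most $\rho$
in absolute value. On a line, a distance of order $\sqrt{(1-\rho)n}$ can
be achieved. Schramm and Tsirelson \cite[Th.~4.1]{ST} proved that the
spider behaves differently. For fixed $\rho<1$, the quantity
$\frac1{2n}\E|Z'_n-Z''_n|^2$ eventually exceeds a positive constant that
does not depend on $\rho$. So the endpoint is not noise stable in the
sense of \cite{BKS}, however the successive steps are encoded by bits.

We show that the best constant is $1/6$, and we let $\rho=\cos\theta$
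depend on $n$. As $n\to\infty$ and $\theta\to0$, the least possible
probability that the copies end on different rays is
\[
\min\Bigl(\frac13,\ \frac23\bigl(1-n^{-\theta/\pi}\bigr)\Bigr)+o(1)\,.
\]
It follows that the copies can be kept together exactly when
$(1-\rho)\log^2n\to0$, and that the best encoding puts the
Fourier--Walsh spectrum of the endpoint at levels of order $\log^2n$.
The main tool is a test function that replaces hypercontractivity. In
Sect.~5 we answer the question of \cite[Sect.~2]{ST}: cosiness does not
imply tree stability.

\section{Couplings and the spider walk}

Write the leaves of the $n$-level binary tree as $\xi\in\{-1,+1\}^n$. A
\emph{coupling} is a pair $\xi',\xi''$ of random leaves such that each
of $\xi'_{k+1},\xi''_{k+1}$ is a fair sign given
$\F_k=\sigma(\xi'_1,\xi''_1,\dots,\xi'_k,\xi''_k)$. Put
$r_k=\E(\xi'_{k+1}\xi''_{k+1}\mid\F_k)$. We speak of a
\emph{$\rho$-coupling} if always $|r_k|\le\rho$; this is the condition
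$\rho_{\max}\le\rho$ of \cite{ST}. The \emph{defect} of a function $f$
on the leaves is
\[
\delta(f)=\tfrac12\E|f(\xi')-f(\xi'')|^2
=\|f\|^2-\re\E\,\overline{f(\xi')}f(\xi'')\,.
\]

A \emph{cube structure} is a system of coordinates $\tau_k=\pm\xi_k$,
where the sign is a function of $\xi_1,\dots,\xi_{k-1}$. Taking the pairs
$(\tau'_k,\tau''_k)$ to be independent pairs of fair signs with
correlation $\rho\ge0$, we get a \emph{cube $\rho$-coupling}. For it,
$r_k=\pm\rho$, and in terms of the Fourier--Walsh expansion in $\tau$,
\begin{equation}\label{fourier}
\delta(f)=\sum_S(1-\rho^{|S|})\,|\hat f(S)|^2\,.
\end{equation}

\begin{Def}
(See \cite[Sect.~2]{ST}.) Let $f_n$ be functions on $\{-1,+1\}^n$ with
norms bounded away from $0$ and $\infty$. The sequence is \emph{cosy} if
for every $\eps>0$ there are $\rho<1$ and $\rho$-couplings with
$\limsup_n\delta(f_n)<\eps$. It is \emph{tree stable} if there are cube
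structures whose $\rho$-couplings satisfy $\sup_n\delta(f_n)\to0$ as
$\rho\to1$.
\end{Def}

The nodes of the spider are the pairs $(j,h)$, with a \emph{ray}
$j\in\mathbb Z_3$ and a \emph{height} $h\in\{0,1,\dots\}$. We agree that
$(j,-1)$ means $(j+1,0)$. The walk $Z_k=(I_k,H_k)$ starts at $o=(0,0)$
and moves from $(j,h)$ to $(j,h+\xi_{k+1})$. Let
$\omega=e^{2\pi\mathrm i/3}$, and identify $(j,h)$ with the complex
number $p_j+h\omega^j$, where $p_0=0$ and $p_{j+1}=p_j-\omega^j$. Then
$Z_{k+1}-Z_k=\xi_{k+1}\omega^{I_k}$, so $Z$ is a martingale with
$\E|Z_n|^2=n$. For every coupling, orthogonality of increments gives
\begin{equation}\label{defect}
\delta\Bigl(\frac{Z_n}{\sqrt n}\Bigr)=\frac1n\sum_{k<n}
\E\Bigl((1-r_k)\one_{I'_k=I''_k}
+\bigl(1+\tfrac12r_k\bigr)\one_{I'_k\ne I''_k}\Bigr).
\end{equation}

With $B_k=\xi_1+\dots+\xi_k$ we have $H_k=B_k+\max_{l\le k}(-B_l)$.
Hence $\Prob(H_k=h)=\Prob(B_k\in\{h,h+1\})$, and
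\begin{equation}\label{green}
\sum_{k<n}\Prob(H_k=h)\le C\sqrt n\qquad\text{for all }h\,.
\end{equation}

A pair of nodes $(j',h')$, $(j'',h'')$ will be described by
\[
x=\tfrac12(h'+h'')\,,\quad y=h'-h''\,,\quad z=y/x\in[-2,2]\,,\quad
M=\min(h',h'')=x-\tfrac12|y|\,,
\]
and by the index $i$, equal to $0$ if $j'=j''$ and to $1$ otherwise. Put
$Y=(1-i)M$. The graph distance between the nodes is $D=2(x-Y)+i$.

When $M\ge1$, a step of a coupling either changes $x$ by $\pm1$, with
probability $(1+r)/2$, or changes $y$ by $\pm2$. So a function $W$ of
the pair has the drift
\begin{equation}\label{step}
\E(W_{k+1}-W_k\mid\F_k)=\frac{1+r}4\,\nabla_x^2W+\frac{1-r}4\,\nabla_y^2W\,,
\end{equation}
where $\nabla_x^2$ and $\nabla_y^2$ are the centred second differences
with steps $1$ and $2$, respectively.

\section{A test function}

Let $\rho=\cos\theta$ with $\theta$ small, and $q=\tan(\theta/2)$, so
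that $\rho=(1-q^2)/(1+q^2)$. Define an even convex function $\gamma$ on
$[-2,2]$ by
\[
\gamma'(z)=\frac2\pi\arctan\frac z{2q}\,,\qquad\gamma(\pm2)=2\,,
\]
and put $G=x\gamma(y/x)$ and $\Gamma=G-|y|$. Thus $G$ is a smoothing of
$|y|$, and $\Gamma=0$ when $M=0$. Differentiation gives
\begin{equation}\label{G}
G_{xx}+4q^2G_{yy}=\frac{4q}{\pi x}\,,\qquad
G_{xxx}=O(x^{-2})\,,\qquad G_{yyy}=O(q^{-2}x^{-2})\,.
\end{equation}
Since $0\le1-|\gamma'(z)|\le\sqrt{2q/|z|}$, we also have
\begin{equation}\label{Gamma}
\Gamma/x=O(\sqrt\theta)\,,\qquad\Gamma_x=O(\sqrt\theta)\,,\qquad
\Gamma_y=O(\sqrt\theta)\ \text{ for }|z|\ge1\,.
\end{equation}
To average over the corners of the triangle we use a bounded corrector,
\[
R=0\,,\quad\frac12+\frac z{12}\,,\quad\frac12-\frac z{12}
\qquad\text{for }j''-j'=0,\ 1,\ 2\,,\text{ respectively.}
\]

Let $a_0,a_1,b,c_0,c_1$ be fixed smooth functions of a real variable
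$u$, bounded together with two derivatives. A dot denotes $d/du$. Define
\begin{equation}\label{W}
W=a_iM+\frac b2|y|+\frac{c_i}2\,\Gamma+(a_1-a_0)R\,,\qquad
\text{with coefficients taken at }u=\frac\theta\pi\log x\,,
\end{equation}
and $W=0$ if $x=0$. This function is symmetric in the two nodes.

\begin{lemma}\label{drift}
Let $n\to\infty$, let $\theta\log n$ stay bounded, and let $K\ge2$. For
any coupling, the drift of $W$ on the event $\{x_k\ge K\}$ equals
$T_k+\eps_k$, where
\begin{align*}
T&=\frac{(1+r)\theta}{4\pi x}(\dot a_i+c_i)
+\frac{(1+q^2)(\rho-r)}8\,c_i\nabla_y^2G\\
&\qquad+\frac{1-r}8(b-a_i-c_i)\nabla_y^2|y|&&\text{if }M\ge1\,,\\
T&=\frac14\Bigl(\frac23(a_0+2a_1)-b\Bigr)&&\text{if }M=0\,,
\end{align*}
and $\E\sum_{k<n}|\eps_k|\one_{x_k\ge K}\le C(\sqrt\theta+1/K)\sqrt n$.
The constant $C$ depends only on the coefficients and on the bound for
$\theta\log n$.
\end{lemma}

\textsc{Proof.}
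Let first $M\ge1$. We have
$W=a_ix+\frac12(b-a_i)|y|+\frac12c_i\Gamma+(a_1-a_0)R$. The first two
$x$-derivatives of each coefficient are $O(\theta/x)$ and
$O(\theta/x^2)$, and
$\partial_x^2(a_ix)=\theta\dot a_i/(\pi x)+O(\theta^2/x)$. The term with
$|y|$ contributes $O(\theta|z|/x)$ to $\partial_x^2W$, and
$2\theta|z|\le\theta^{3/2}+\theta^{1/2}z^2$. Together with \eqref{Gamma}
this gives
\[
\partial_x^2W=\frac\theta{\pi x}\dot a_i+\frac{c_i}2G_{xx}+O(\mathcal E)\,,
\qquad
\mathcal E=\frac{\theta^{3/2}+\theta^{1/2}z^2}x+\frac1{x^2}\,.
\]
By \eqref{G}, the same formula holds for $\nabla_x^2W$, and
$G_{xx}+q^2\nabla_y^2G=2\theta/(\pi x)+O(\mathcal E)$. Therefore
\begin{align*}
\nabla_x^2W&=\frac\theta{\pi x}(\dot a_i+c_i)
-\frac{q^2c_i}2\nabla_y^2G+O(\mathcal E)\,,\\
\nabla_y^2W&=\frac{c_i}2\nabla_y^2G+\frac{b-a_i-c_i}2\nabla_y^2|y|\,.
\end{align*}
The second line is exact, because $R$ is affine in $y$. Substitute into
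\eqref{step} and use $(1-r)-q^2(1+r)=(1+q^2)(\rho-r)$. The drift is
$T+O(\mathcal E)$.

Now let $M=0$, say $h''=0$ and $h'=2x\ge4$. The height $h'$ makes a step
of mean zero. The second walker either climbs to height $1$ or moves to
the next corner, each with probability $1/2$. Consider
$W-(a_1-a_0)R$ as a function of $(h',h'')$. On the line $h''=0$ it does
not depend on $i$. Near our point its second derivatives are $O(1/x)$,
and its $h''$-derivative is $a_i-b/2+O(\sqrt\theta)$ by \eqref{Gamma}.
Up to $O(1/x)$, the corrector takes the values $0,\frac23,\frac13$ for
$j''-j'=0,1,2$, so a move to the next corner changes it by $\frac23-i$.
The drift is thus
\[
\frac12\Bigl(a_i-\frac b2\Bigr)+\frac12(a_1-a_0)\Bigl(\frac23-i\Bigr)
+O\bigl(\sqrt\theta+1/x\bigr)=T+O\bigl(\sqrt\theta+1/K\bigr)
\]
for both values of $i$.

It remains to add up the errors. By \eqref{green}, the expected number
of steps with $M=0$ is $O(\sqrt n)$. Since $x_k\ge H'_k/2$, the same
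estimate gives
\[
\sum_{k<n}\E\frac{\one_{x_k\ge K}}{x_k^2}=O\Bigl(\frac{\sqrt n}K\Bigr)\,,
\qquad
\sum_{k<n}\E\frac{\one_{x_k\ge K}}{x_k}=O(\sqrt n\log n)
=O\Bigl(\frac{\sqrt n}\theta\Bigr)\,.
\]
Finally, consider the function $y^2/(x+1)$. It has bounded increments,
and its expectation at time $n$ is $O(\sqrt n)$. For $M\ge1$ both of its
second differences are at least $2y^2/(x+1)^3$, so its drift is at least
$z^2/(8x)$. Hence $\sum_{k<n}\E(\one_{M_k\ge1}z_k^2/x_k)=O(\sqrt n)$.
\qed

\section{Passing to the limit}

Take any sequence of couplings with $n\to\infty$. The martingales
$n^{-1/2}(Z',Z'',B',B'')_{\lfloor nt\rfloor}$, $0\le t\le1$, have steps
$O(n^{-1/2})$. So they are tight, and each subsequential limit is a
continuous martingale in its own filtration, with convergence of
moments. We call it a \emph{limit pair} and keep the same letters, with
a continuous time index.

Each copy $Z$ now lives on the three half-lines $\mathbb R_+\omega^j$.
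Its height is $H=|Z|=B+L$, where $B$ is a Brownian motion in the joint
filtration and $L_t=\max_{s\le t}(-B_s)$. In particular
$\E H_t=\E L_t=\sqrt{2t/\pi}$. The quantities $x$, $Y$ and $D=2(x-Y)$
are continuous functions of $(Z',Z'')$. For each $t>0$ both heights are
a.s.\ positive, so $\Prob(I'_{\lfloor nt\rfloor}\ne I''_{\lfloor
nt\rfloor})$ converges to $\Prob(I'_t\ne I''_t)=\Prob(Y_t=0)$. Note also
that
\begin{equation}\label{ray}
H\one_{I=j}=\tfrac13H+\tfrac23\re(\omega^{-j}Z)\,.
\end{equation}

\begin{lemma}\label{sub}
Suppose that $X=(1-\kappa)x-Y$ is a submartingale for a limit pair. Then
for every $s\in(0,1]$,
\[
\E D_s\ge2\kappa\,\E H_s\,,\qquad\Prob(I'_s\ne I''_s)\ge\kappa\,.
\]
Each of these is an equality if and only if $X$ is a martingale on
$[0,s]$.
\end{lemma}

\textsc{Proof.}
The claims about $D$ follow from $D=2X+2\kappa x$. Let $A$ be the
increasing part of $X$, and $\bar L=(L'+L'')/2$. Then $Y$ is a martingale
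plus $(1-\kappa)\bar L-A$. The measure $d\bar L$ is carried by
$\{Y=0\}$. On $\{Y>0\}$ we have locally $Y=\min(H',H'')$, so
$d\langle Y\rangle=dt$ there.

Put $\varphi(t,h)=\Prob(|B_{s-t}|<h)$. Then
$\varphi_t+\frac12\varphi_{hh}=0$, and both terms vanish at $h=0$. So
It\^o's formula gives $d\varphi(t,Y_t)=\varphi_h(t,Y_t)\,dY_t$ for
$t<s$. As $t\uparrow s$, we have $\varphi(t,Y_t)\to\one_{Y_s>0}$ a.s.,
because $Y_s=0$ means a.s.\ that the copies are inside different rays
near time $s$. Therefore
\[
\Prob(Y_s>0)=(1-\kappa)\int_0^s\sqrt{\frac2{\pi(s-t)}}\,
\frac{dt}{\sqrt{2\pi t}}-\E\int_0^s\varphi_h(t,Y_t)\,dA_t\,.
\]
The first integral equals $1$, and $\varphi_h>0$.
\qed

\begin{lemma}\label{parallel}
Suppose that
\begin{equation}\label{par}
\sum_{k<n}\E\bigl((1-r_k)\one_{I'_k=I''_k}
+(1+r_k)\one_{I'_k\ne I''_k}\bigr)=o(n)\,.
\end{equation}
Then for every limit pair, $D$ has finite variation and
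$\E D_1\le\frac23\E H_1$.
\end{lemma}

\textsc{Proof.}
When $M\ge1$, the discrete distance changes only if $\xi'\ne\xi''$ on a
common ray, or $\xi'=\xi''$ on different rays. By \eqref{par} and
\eqref{green}, its martingale part has second moment $o(n)$. Its drift
is nonnegative when $M\ge1$, and is always bounded. So the sum of the
absolute drifts has expectation at most $\E D_n+O(\sqrt n)=O(\sqrt n)$.
Hence the limit $D$ has finite variation. Being continuous, it then
satisfies $\int\one_{D=0}\,dD=0$.

Consider a time at which $D>0$, and say $H'\ge H''$ and $I'=j$. Near
this time $L'$ is constant, and by \eqref{ray},
\[
D=H'+H''-2H''\one_{I''=j}=H'+\tfrac13H''-\tfrac43\re(\omega^{-j}Z'')\,.
\]
Comparing the parts of finite variation, we get
$dD=\frac13(dL'+dL'')$ on $\{D>0\}$. Thus $D_1\le\frac13(L'_1+L''_1)$.
\qed

\section{The main result}

Let $\theta=\theta_n\in(0,\pi/2]$ be any sequence, and put
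\[
\rho=\cos\theta\,,\qquad
\kappa=\min\Bigl(\frac13,\ \frac23\bigl(1-n^{-\theta/\pi}\bigr)\Bigr)\,,
\qquad\delta_n=\delta(Z_n/\sqrt n)\,.
\]

\begin{theorem}\label{main}
(a) For every sequence of $\rho$-couplings,
\begin{gather*}
\Prob(I'_n\ne I''_n)\ge\kappa-o(1)\,,\qquad
\E D_n\ge\bigl(2\kappa-o(1)\bigr)\sqrt{2n/\pi}\,,\\
\delta_n\ge1-\rho+\tfrac12\rho\kappa-o(1)\,.
\end{gather*}

(b) If $\theta\to0$, there are cube $\rho$-couplings for which the first
two bounds hold with equality, and $\delta_n\le\frac32\kappa+o(1)$.

(c) If $\theta\to0$, there are $\rho$-couplings with
$\delta_n\le\frac16+o(1)$.
\end{theorem}

So the least defect is $\frac16+o(1)$ whenever $\theta\to0$ and
$n^{\theta/\pi}\ge2$.

\begin{cor}\label{cor}
(a) For fixed $\rho<1$ and any $\rho$-couplings,
\[
\limsup_{n\to\infty}\frac1n\re\E\,\overline{Z'_n}Z''_n\le\frac56\,\rho\,,
\]
and $5/6$ cannot be replaced by a smaller constant.

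(b) There are $\rho_n$-couplings with $\delta_n\to0$ if and only if
$(1-\rho_n)\log^2n\to0$. The same holds for cube couplings.

(c) There are cube structures in which
$\frac1n\sum_{|S|\ge m_n}|\hat Z_n(S)|^2\to0$ if and only if
$m_n/\log^2n\to\infty$.
\end{cor}

\textsc{Proof.}
Part (a) follows from Theorem \ref{main}(a,c), the latter applied with
$\theta_n\to0$ slowly. Part (b) follows from Theorem \ref{main}(a,b),
since $\kappa\to0$ means $\theta\log n\to0$. In part (c), denote the
quantity in question by $w_n$. By \eqref{fourier},
\[
(1-\rho^{m_n})\,w_n\le\delta_n\le m_n\theta^2/2+w_n\,.
\]
If $m_n/\log^2n\to\infty$, take $\theta=m_n^{-1/2}$ and use Theorem
\ref{main}(b). If $m_n\le C\log^2n$ along a subsequence, take
$\theta=\lambda/\log n$ with a small constant $\lambda$. Then along this
subsequence Theorem \ref{main}(a) gives
$\liminf w_n\ge\frac13(1-e^{-\lambda/\pi})-C\lambda^2/2>0$.
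\qed

\textsc{Proof of the theorem.}
Passing to subsequences, we assume that a limit pair exists and that
$\frac\theta{2\pi}\log n\to U\in[0,\infty]$. Put $U_*=\frac12\log2$ and
$\kappa_V=\frac23(1-e^{-2V})$. Then $\kappa$ tends to
$\kappa_{\min(U,U_*)}$, and from now on $\kappa$ denotes this limit.

For $V\in[0,U_*]$ consider the functions
\[
\alpha_0(u)=\tfrac23e^{-V}(e^{-u}-e^u)\,,\quad
\alpha_1(u)=\tfrac13e^{-V}(2e^{-u}+e^u)\,,\quad
\beta(u)=\tfrac43e^{-V-u}\,.
\]
They satisfy
\begin{equation}\label{ode}
\beta=\tfrac23(\alpha_0+2\alpha_1)\,,\qquad
-\dot\alpha_i=\beta-\alpha_i\,,\qquad
\alpha_0\le\alpha_1\le\beta\ \text{ on }[0,V]\,.
\end{equation}
The last inequality is where $V\le U_*$ is needed. Also $\alpha_0(0)=0$,
$\alpha_0(V)=-\kappa_V$ and $\alpha_1(V)=1-\kappa_V$, whence
\begin{equation}\label{end}
\alpha_i(V)M+\tfrac12\alpha_1(V)|y|=(1-\kappa_V)x-Y\,.
\end{equation}

\medskip
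\emph{The lower bounds.}
Suppose $U>0$. We claim that $X=(1-\kappa)x-Y$ is a submartingale for
the limit pair. It suffices to prove this with $\kappa_V$ in place of
$\kappa$, for each $V\in(0,\min(U,U_*))$. Decreasing $\theta$ only
enlarges the class of couplings, so we may assume $V<U<\infty$.

Choose $0<u_1<u_2<u_3<u_4<U$ with $u_3-u_2>V$. Take smooth nondecreasing
functions $\chi_1,\psi,\chi_2$, each constant outside the interval on
which it rises, as follows: $\chi_1$ rises from $0$ to $1$ on
$[u_1,u_2]$; $\psi$ rises from $0$ to $V$ on $[u_2,u_3]$, with
$\dot\psi\le1$; and $\chi_2$ rises from $0$ to $1$ on $[u_3,u_4]$. Use
\eqref{W} with
\[
a_i=\chi_1\,\alpha_i(\psi)\,,\qquad
c_i=-\dot\alpha_i(\psi)\,\dot\psi\,,\qquad
b=(1-\chi_2)\,\chi_1\,\beta(\psi)+\chi_2\,\alpha_1(V)\,.
\]
Checking the three intervals in turn with the help of \eqref{ode} and
$\alpha_i(0)\ge0$, we find that everywhere
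\[
\dot a_i+c_i\ge0\,,\qquad0\le c_i\le b-a_i\,,\qquad
b\le\tfrac23(a_0+2a_1)\,.
\]
Since $r\le\rho$, and $G$ and $|y|$ are convex in $y$, the term $T$ of
Lemma \ref{drift} is nonnegative.

The function $W$ vanishes for $x\le e^{\pi u_1/\theta}$. So for fixed
$K$ and large $n$ there is no drift when $x<K$. As $K$ is arbitrary,
$W_k$ is a submartingale up to errors whose absolute values have total
expectation $o(\sqrt n)$. For $u\ge u_4$, \eqref{end} shows that
$W=(1-\kappa_V)x-Y+O(1)$. For $u<u_4$ we have $x=o(\sqrt n)$, because
$u_4<U$. Thus $W=(1-\kappa_V)x-Y+o(\sqrt n)$ uniformly over all pairs of
nodes, and the claim follows.

Lemma \ref{sub} now gives the first two bounds of (a), and also
$\Prob(I'_s\ne I''_s)\ge\kappa$ for all $s\in(0,1]$. These bounds are
trivial if $U=0$. The $k$-th term of \eqref{defect} is at least
$1-\rho+\frac\rho2\Prob(I'_k\ne I''_k)$, which gives the third bound.

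\medskip
For the rest of the proof, $\theta\to0$. It will be enough to show, for
suitable couplings, that the limit pair satisfies
\begin{equation}\label{goal}
\E D_1\le2\kappa\,\E H_1\,.
\end{equation}
Indeed, $X$ is then a martingale, and Lemma \ref{sub} gives
\begin{equation}\label{equal}
\E D_1=2\kappa\,\E H_1\,,\qquad
\Prob(I'_s\ne I''_s)=\kappa\quad\text{for all }s\in(0,1]\,.
\end{equation}
(If $U=0$, then \eqref{goal} says that the martingales $Z'$ and $Z''$
coincide, and \eqref{equal} holds as well.) In both cube structures
below, $r_k=\rho$ whenever the walkers are on a common ray and $M\ge1$.
So \eqref{defect} and \eqref{equal} give
$\delta_n\le\frac32\kappa+o(1)$, and (b) follows.

\medskip
\emph{The radial structure, for $U\le U_*$.}
Let $\tau_{k+1}=-\xi_{k+1}$ if $Z_k=o$, and $\tau_{k+1}=\xi_{k+1}$
otherwise. We first show that for fixed $K$,
\begin{equation}\label{sync}
\sum_{k<n}\Prob(x_k<K,\ Z'_k\ne Z''_k)=o(\sqrt n)\,.
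\end{equation}
A run of $2K+2$ values $\tau=-1$ takes every node of height less than
$2K$ into the set $\{(0,0),(0,1)\}$. The values $+1,-1,-1$ then take
both of these nodes to $o$. So from any state with $x<K$, the Markov
chain $(Z',Z'')$ reaches $(o,o)$ within $2K+5$ steps with probability at
least $4^{-2K-5}$.

Cut the time into cycles at the visits of the chain to $(o,o)$. By
\eqref{green}, the expected number of cycles starting before time $n$ is
$O(\sqrt n)$. The walkers can separate during a cycle only if
$\tau'\ne\tau''$ occurs before $Z'$ first returns to $o$. This has
probability $o(1)$, since $Z$ is recurrent and $\rho\to1$. After a
separation, the expected number of times with $x<K$ in the rest of the
cycle is bounded in terms of $K$. This proves \eqref{sync}.

Now take $V=U$, and use \eqref{W} with $a_i=\alpha_i$, $b=\beta$,
$c_i=\beta-\alpha_i$. Only the values $u\in[-1,2U+1]$ occur, so these
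functions may be cut off outside that interval. Here $r=\rho$ whenever
$M\ge1$, and so $T=0$ by \eqref{ode}.

Consider the steps with $x<K$. If $Z'\ne Z''$, the drift is bounded in
terms of $K$, and \eqref{sync} applies. If $Z'=Z''$, then $W=o(1)$ by
\eqref{Gamma} and $\alpha_0(0)=0$. The walkers stay together for one
more step with probability $1-o(1)$, so the drift is $o(1)$, and the
expected number of such steps is $O(K\sqrt n)$. Letting $n\to\infty$ and
then $K\to\infty$ in Lemma \ref{drift}, we get $\E W_n=o(\sqrt n)$.

At time $n$ we have $u\to U$ in probability, and $|W|\le C(x+1)$.
Therefore the limit pair satisfies
$\E\bigl(\alpha_i(U)M+\frac12\beta(U)|y|\bigr)=0$ at time $1$. Since
$\beta(U)\ge\alpha_1(U)$, \eqref{end} gives $\E X_1\le0$, which is
\eqref{goal}.

\medskip
\emph{The skew structure, for $U\ge U_*$.}
Let $\tau_{k+1}=\xi_{k+1}$ if $I_k=0$, and $\tau_{k+1}=-\xi_{k+1}$
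otherwise. Then
\[
\re Z_{k+1}-\re Z_k=\sigma(\re Z_k)\,\tau_{k+1}\,,\qquad
\sigma=\one_{[0,\infty)}+\tfrac12\one_{(-\infty,0)}\,.
\]
Adjoin the partial sums of $\tau'$ and $\tau''$ to the scaling limit.
Since $\rho\to1$, they converge to one and the same Brownian motion
$B^*$. The limit processes $\re Z'$ and $\re Z''$ spend zero time at the
discontinuity of $\sigma$, so both solve
$d\Xi=\sigma(\Xi)\,dB^*$, $\Xi_0=0$. By Nakao's theorem \cite{Na}, such
an equation has pathwise uniqueness whenever $\sigma$ is bounded, has
bounded variation, and satisfies $\inf\sigma>0$. Hence
$\re Z'=\re Z''$. That is, $H'=H''$, and the copies are either both on
ray $0$ or both off it.

Under a cube coupling, $\E f(\xi')f(\xi'')\ge0$ for every real $f$, by
\eqref{fourier}. Take $f=\sqrt{H_n}\,(\one_{I_n=1}-\one_{I_n=2})$. In
the limit we get
\[
\E(H_1;\ I'_1\ne I''_1)\le\E(H_1;\ I'_1=I''_1\ne0)\,.
\]
By \eqref{ray}, the two sides add up to $\frac23\E H_1$. So
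$\E D_1=2\E(H_1;\ I'_1\ne I''_1)\le\frac23\E H_1$, which is
\eqref{goal}.

\medskip
\emph{The parallel coupling.}
To prove (c) we may increase $\theta$, so assume $\theta\to0$ and
$U=\infty$. Take $r_k=\rho$ if $I'_k=I''_k$, and $r_k=-\rho$ otherwise.
Lemma \ref{parallel} gives \eqref{goal} with $\kappa=\frac13$. By
\eqref{defect} and \eqref{equal}, $\delta_n\to\frac12\cdot\frac13$.
\qed

\section{Cosy, but not tree stable}

Schramm and Tsirelson \cite[Sect.~2]{ST} observe that cube couplings
appear to be much more special than general ones, and ask whether every
cosy sequence is tree stable. The spider already shows a quantitative
difference.

\begin{prop}\label{gap}
If $\theta\to0$ and $n^{\theta/\pi}\ge2$, then every sequence of cube
$\rho$-couplings has $\liminf\delta_n>1/6$.
\end{prop}

\textsc{Proof.}
Suppose $\delta_n\to\frac16$ along a subsequence. Take three pairwise
$\rho$-correlated points of the cube, namely conditionally independent
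$\sqrt\rho$-correlated copies of one point, and pass to a joint limit of
the three walks. By \eqref{defect} and the proof of Theorem
\ref{main}(a), each pair satisfies \eqref{par}, and
$\Prob(I'_s\ne I''_s)=\frac13$ for almost all $s$. By Lemmas \ref{sub}
and \ref{parallel}, $D-\frac13(L'+L'')$ is a continuous martingale of
finite variation. So $D=\frac13(L'+L'')$ for each pair, and the three
copies are at distinct points at all positive times.

The product of the three correlations $r_k$ equals $\rho^3$, so one of
them is positive. By \eqref{par}, the limit copies therefore never lie
inside three different rays.

Thus with positive probability, at time $\frac12$ two copies are on one
ray and the third is on another. The distances stay constant until some
copy reaches the origin. With positive probability the middle copy gets
there first, before time $1$. The other two are then inside different
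rays. By \eqref{ray}, and since its $L$ increases immediately, the
middle copy visits the remaining ray at once. This is a contradiction.
\qed

The question itself is settled by another example.

\begin{theorem}\label{example}
There is a cosy sequence that is not tree stable.
\end{theorem}

Fix integers $d,N,m\ge2$. For $1\le k<\ell\le N$ put
\[
\lambda_\ell=1+\frac12+\dots+\frac1{\ell-1}\,,\qquad
\nu_\ell(k)=\frac1{\lambda_\ell\,(\ell-k)}\,.
\]
We define finite sets $\Lambda_1,\dots,\Lambda_N$, called \emph{layers},
with probability measures $\pi_\ell$. Let $\Lambda_1$ have $m$ elements,
with $\pi_1$ uniform. For $\ell\ge2$, let $\Lambda_\ell$ be a new copy of
$(\Lambda_1\cup\dots\cup\Lambda_{\ell-1})^d$, and let
$\pi_\ell=\bigl(\sum_k\nu_\ell(k)\pi_k\bigr)^{\otimes d}$. The entries
$j_1,\dots,j_d$ of $j\in\Lambda_\ell$ are its \emph{parents}.

Index the levels of a binary tree by the elements of the layers, layer
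after layer. Put $\zeta_j=\xi_j$ on $\Lambda_1$, and
$\zeta_j=\xi_j\xi_{j_1}\cdots\xi_{j_d}$ on the other layers. Both $\xi$
and $\zeta$ are cube structures. With $w_j=\pi_\ell(j)/N$ for
$j\in\Lambda_\ell$, define
\[
f=\sum_j\sqrt{w_j}\,\zeta_j\,,\qquad g=\sum_j\sqrt{w_j}\,\xi_j\,,\qquad
F=f+\frac{\mathrm i}d\,g\,.
\]
Let $(F_n)$ contain the function $F$ for every triple $(d,N,m)$. Each is
placed at its own sufficiently large index $n$, the surplus levels being
ignored, and $F_n=\xi_1$ for all other $n$.

\medskip
\textsc{Proof of the theorem.}
In the structure $\zeta$ we have $\delta(F)\le1-\rho+2/d^2$. In the
structure $\xi$, the function $F$ has degree at most $d+1$, so
$\delta(F)\le2(d+1)(1-\rho)$. Given $\eps$, use the first structure for
all large $d$, use the second for the finitely many other values of $d$,
and take $\rho$ close to $1$. This shows that $(F_n)$ is cosy.

Suppose it is tree stable. Write $\delta_s$ for the defect under the
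cube $e^{-s}$-coupling. Then there is a function $\eta$ with
$\eta(s)\to0$ as $s\to0$, and for every $(d,N,m)$ a cube structure
$\tau$, such that $\delta_s(F)\le\eta(s)$ for all $s$. By orthogonality
of martingale differences,
\begin{equation}\label{moduli}
\sum_jw_j\delta_s(\zeta_j)\le\eta(s)\,,\qquad
\sum_jw_j\delta_s(\xi_j)\le d^2\eta(s)\,.
\end{equation}
From now on $\xi_j$ and $\zeta_j$ are regarded as functions of $\tau$.

\medskip
\emph{Noise on the ancestors.}
Let $\A(j)$ consist of $j$, its parents, their parents, and so on. Given
a uniform $\tau$, let $\tau'$ and $\tau''$ agree with $\tau$ outside
$\A(j)$ and form a fresh $e^{-s}$-correlated pair on $\A(j)$. Put
\[
Q_j(s)=\E\bigl(\xi_j(\tau')\xi_j(\tau'')\mid\tau\bigr)\,,\qquad
P_j(s)=\E\bigl(\zeta_j(\tau')\zeta_j(\tau'')\mid\tau\bigr)\,.
\]
Denote by $Q^\ell$, $P^\ell$ their averages with respect to $\pi_\ell$,
and let $\bar Q^\ell=\sum_k\nu_\ell(k)Q^k$. Both $\xi_j$ and $\zeta_j$
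are odd in $\tau_j$. So, by Fourier expansion on $\A(j)$, each of these
functions of $s$ is a convex combination of $e^{-s},e^{-2s},\dots$ In
particular it is positive, decreasing, convex, and at most $e^{-s}$. The
same expansion gives $\E(1-Q_j(s))\le\delta_s(\xi_j)$ and
$\E(1-P_j(s))\le\delta_s(\zeta_j)$.

We claim that for fixed $d$, $N$, $s$ and $\ell\ge2$, as $m\to\infty$,
\begin{equation}\label{rec}
Q^\ell(s)\le\bar Q^\ell(s)^d+1-P^\ell(s)+o(1)\,,
\end{equation}
where $o(1)$ is a function of $\tau$ tending to $0$ in $L_1$.

All atoms of $\pi_1,\dots,\pi_N$ are at most $1/m$. By induction on the
layer, for $j$ drawn from any $\pi_k$ the set $\A(j)$ has at most $C$
elements and contains a given index with probability at most $C/m$,
where $C=C(d,N)$. Now draw $j$ from $\pi_\ell$. Its parents are
independent, so $\A(j_1),\dots,\A(j_d)$ are disjoint with probability
$1-o(1)$.

For $p=1,\dots,d$, let $\tau'_{(p)}$ agree with $\tau'$ on $\A(j_p)$ and
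with $\tau$ elsewhere, and define $\tau''_{(p)}$ likewise. The point
$\tau'_{(p)}$ is uniform. To get $\tau'$ from it, one resamples the
coordinate $j$, on which $\xi_{j_p}$ does not depend, and a part of the
set $\bigcup_{p'\ne p}\A(j_{p'})$, which is independent of $j_p$. Hence
\[
2\,\Prob\bigl(\xi_{j_p}(\tau')\ne\xi_{j_p}(\tau'_{(p)})\mid j_p\bigr)
\le\sum_S\hat\xi_{j_p}(S)^2\min\Bigl(1,\frac{dC|S|}m\Bigr)
\le2\,\delta_{dC/m}(\xi_{j_p})\,.
\]
By \eqref{moduli}, the mean of the right side is at most
$2Nd^2\eta(dC/m)=o(1)$. The same holds for $\tau''$. So in the pointwise
inequality
\[
\xi_j(\tau')\xi_j(\tau'')\le\prod_{p=1}^d\xi_{j_p}(\tau')\xi_{j_p}(\tau'')
+1-\zeta_j(\tau')\zeta_j(\tau'')
\]
we may replace $\tau',\tau''$ in the $p$-th factor by
$\tau'_{(p)},\tau''_{(p)}$, at a cost of $o(1)$ in $L_1$. When the sets
$\A(j_p)$ are disjoint, the new factors are independent given $\tau$ and
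$j$, with means $Q_{j_p}(s)$. Averaging over $j$ proves \eqref{rec}.

\medskip
\emph{Colouring the layers.}
Choose $s_0>0$ with $\eta(s_0)\le\frac1{400}$, and put $s_p=2^{-p}s_0$.
Choose $d$ so that $e^{-ds_0}\le\frac14$ and $(15/16)^d\le\frac14$. Then
choose $J$ with $d^2\eta(s_J)\le\frac1{100}$. Let $N\ge100$ be
arbitrary, and let $m$ be large. Given $\tau$, call a layer $\ell\ge2$
\emph{good} if
\[
Q^\ell(s_J)>\tfrac12\qquad\text{and}\qquad
Q^\ell(s_p)\le\bar Q^\ell(s_p)^d+\tfrac14\quad\text{for }p=0,\dots,J\,.
\]
By \eqref{moduli} and Markov's inequality, each of the events
$Q^\ell(s_J)\le\frac12$ and $1-P^\ell(s_0)>\frac18$ occurs for an
expected fraction at most $\frac1{50}$ of the layers. In view of
\eqref{rec} and the monotonicity of $P^\ell$, we can therefore fix
$\tau$ for which at least $0.9N$ layers are good.

Define the \emph{colour} $c(\ell)\in\{0,\dots,J+1\}$ as the number of
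$p\in\{0,\dots,J\}$ with $Q^\ell(s_p)\le\frac12$. These $p$ form an
initial segment. Let $\ell$ be good and $p=c(\ell)$. Then $p\le J$ and
$Q^\ell(s_p)>\frac12$, so $\bar Q^\ell(s_p)^d>\frac14$. This excludes
$p=0$, because $\bar Q^\ell(s_0)\le e^{-s_0}$. It also forces
$\bar Q^\ell(s_p)>\frac{15}{16}$. On the other hand, if $c(k)\ge p$,
then $Q^k(s_{p-1})\le\frac12$, and $Q^k(s_p)\le\frac34$ by convexity.
Consequently
\[
\nu_\ell\{k:\ c(k)<c(\ell)\}\ge\tfrac34\qquad\text{for every good }\ell\,.
\]
Since $\lambda_\ell\sim\log\ell$, it follows that, as $N\to\infty$,
\[
\Sigma:=\sum_{k<\ell}\frac{\operatorname{sgn}(c(\ell)-c(k))}{\ell-k}
\ge\bigl(0.9\cdot\tfrac12-0.1-o(1)\bigr)N\log N\,.
\]

Recall Hilbert's inequality,
$\bigl|\sum_{k\ne\ell}a_\ell b_k/(\ell-k)\bigr|\le\pi\|a\|_2\|b\|_2$,
which holds because the Fourier series
$\sum_{k\ne0}e^{\mathrm ikt}/k$ has sum bounded by $\pi$. It gives
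\[
\Sigma=\sum_{p=1}^{J+1}\sum_{k\ne\ell}
\frac{\one_{c(\ell)=p}\,\one_{c(k)<p}}{\ell-k}\le\pi(J+1)N\,.
\]
As $J$ does not depend on $N$, the two bounds contradict each other for
large $N$.
\qed

\section{Connections to earlier work}

The limit of each copy in Sect.~3 is Walsh's Brownian motion, whose
non-cosiness is due to Tsirelson \cite{Ts}. The idea of following the
distance between two copies comes from there, and is also used in
\cite{BEKSY} and \cite{ST}. For fixed $\rho$, the continuous bound
$\E D_t\ge\frac23\E H_t$ is contained in \cite{Ts,BEKSY}. Hajri and
Arnaudon \cite{HA} found a continuous coupling that attains it. Like
Lemma \ref{parallel}, their argument rests on the vanishing of the local
time of the distance. In their coupling the two rays are independent, so
it does not minimize $\Prob(I'\ne I'')$. The case $\kappa=\frac13$ of
Lemma \ref{sub} is close in spirit to the arguments with last zeros in
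\cite{BEKSY}.

It is remarked in \cite[Sect.~5]{ST} that the constants in the proof
given there can be optimized. That proof passes from $\E D_n$ to the
defect by the Cauchy--Schwarz inequality, and so leads at best to
$1/(3\pi)$ rather than $1/6$. Its hypercontractive estimate is useful
when $(1-\rho)\log n$ is large, while by Corollary \ref{cor} the true
scale is $(1-\rho)\log^2n$.

The radial structure is a variant of the discrete Tanaka equation, whose
noise sensitivity for fixed $\rho$ is described by Warren \cite{Wa}. The
sign change at $o$ makes it a synchronizing road colouring in the sense
of \cite{AGW}. The exponent $\theta/\pi$ comes from Brownian motion in a
wedge of angle $\pi-\theta$. The factors $e^{\pm u}$ in \eqref{ode}
imitate homogeneous harmonic functions of degrees
$1\pm\theta/(\pi-\theta)$, of the kind used by Varadhan and Williams
\cite{VW} for oblique reflection. In Sect.~5, the use of edges of all
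lengths to defeat colourings with few colours is borrowed from
depth-robust graphs \cite{EGS} and from examples for the maximum acyclic
subgraph problem \cite{CMM}.

Several things are not determined here. For $n^{\theta/\pi}<2$, Theorem
\ref{main} gives the least defect only within a factor of $3$ and an
error $o(1)$. For cube couplings with $\theta\to0$ and
$n^{\theta/\pi}\ge2$, we know only that it lies asymptotically in
$(\frac16,\frac12]$. For fixed $\rho$ we have lower bounds that become
sharp as $\rho\to1$, but no exact formula. Finally, the cosiness in
Theorem \ref{example} is witnessed by cube couplings whose structure
depends on $\eps$. Whether every cosy sequence has witnesses of this
kind remains open.

\end{document}
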